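# The exact price of knowing only the mean and the variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller knows only the mean μ and an upper bound σ on the standard deviation of a buyer's value. She competes with a seller who knows the whole distribution. For every r = σ/μ we determine the optimal approximation ratio of randomized mechanisms exactly, and we give an optimal mechanism. For many correlated items we determine the second-order term of the worst-case ratio as r → ∞. This ratio exceeds the single-item ratio by an unbounded additive amount.

## 1. Background and results

A buyer has additive, nonnegative and possibly correlated values for m items. Let 𝔽 be the set of joint distributions whose i-th marginal has mean μ_i and standard deviation at most σ_i. The robust approximation ratio is

$$\inf_{\mathcal M}\ \sup_{F\in\mathbb F}\ \frac{\mathrm{OPT}(F)}{\mathrm{REV}(\mathcal M;F)},$$

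where 𝓜 ranges over truthful, individually rational, possibly randomized mechanisms.

For one item, scaling shows that this ratio depends only on r = σ/μ; call it APX(r). Let APX\*(r) be its supremum over all m and all instances with σ_i ≤ rμ_i for every i. Put L = ln(1+r²). We use the standard fact [My] that for one item OPT(F) = sup_p p·F([p,∞)).

**Previous results.** Giannakopoulos, Poças and Tsigonias-Dimitriadis [GPT] solved the deterministic single-item problem. For randomized mechanisms they proved

$$1+L\le \mathrm{APX}(r)\le \mathrm{APX}^*(r)\le\rho(r),\qquad\text{where }\ \frac{2e^{\rho-1}-1}{\rho^2}=1+r^2 .$$

Their upper bound uses the lottery of Carrasco et al. [C+]. It satisfies ρ = L + 2 ln L + O(1) as r → ∞, and ρ − 1 ∼ (3r²)^{1/3} as r → 0. They left closing the gap as an open problem.

Wang, Liu and Zhang [WLZ] wrote the single-item problem as an infinite linear program and solved its mean–support version. For mean and variance they gave a feasible approximation whose payment rule is piecewise polynomial of degree at most three. Later accounts ([W, Table 1], and [EKL, §1.1] from November 2026) list only approximations for the randomized mean–variance problem.

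**New results.** Section 2 defines an explicit family of payment rules t, indexed by a parameter set 𝓑. Each point of 𝓑 comes with a mean μ and a variance ν. Put C = ∫₀^∞ t(v)v⁻² dv.

**Theorem 1 (one item).** For every r > 0,

$$\mathrm{APX}(r)=\min\{\,C:\ \text{points of }\mathcal B\text{ with }\nu=r^2\mu^2\,\}.$$

The minimum is attained at every such point that is *balanced*, meaning that it solves two explicit moment equations, and a balanced point exists. At a balanced point, the random price with density t′(v)/(Cv) is optimal among all mechanisms.

**Corollary 2.** As r → 0, APX(r) = 1 + ¾·r^{2/3} + O(r^{4/3}). As r → ∞, APX(r) = L + c_∞ + o(1), with c_∞ given by (12).

For orientation, numerical evaluation gives c_∞ ≈ 1.99 and APX(1) ≈ 2.47, where [GPT] gives the interval [1.69, 3.60]. These two values are illustrative and are not used below.

**Theorem 3 (many items).** As r → ∞,

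$$L+\ln L-O(1)\ \le\ \mathrm{APX}^*(r)\ \le\ L+\ln L+\ln\ln L+O(1).$$

The lower bound uses O(L⁴) items with identical marginals.

So the coefficient of ln L, which [GPT] places between 0 and 2, is exactly 1. The remaining additive gap of ln ln L in Theorem 3 is left open.

The quadratic certificates in Section 4 follow the linear-programming approach of [WLZ], where piecewise cubic payments also appear. Lower bounds from equal-revenue mixtures come from [GPT]. For one item, what is new is the optimal rule, the matching adversary for every r, and the resulting sharp constants.

## 2. The mechanism

Let

$$\mathcal B=\{(w,j,\nu):\ \tfrac{11}{8}\le w\le\tfrac{19}{10},\ \ 1\le j\le\tfrac{w+1}{2},\ \ \nu>0\}.$$

For a point of 𝓑 put

$$D=w^2+(2j-1)\nu,\qquad \theta=\frac{w^2+j^2\nu}{wD},\qquad \tau=\theta\nu .$$

For 0 ≤ ζ < τ let

$$S(\zeta)=\frac{\zeta^2+\nu}{4(\tau-\zeta)},\qquad \Delta(\zeta)=S(\zeta)(2\tau-\zeta)-\nu .$$

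Both functions increase strictly to ∞, and Δ(0) = −ν/2. Let s_c be the value of S at the zero of Δ. For s ≥ s_c we write ζ = S⁻¹(s), k = τ − ζ and Δ = Δ(ζ). Then

$$\nu=4ks-\zeta^2,\qquad \Delta=\zeta^2+s\zeta-2ks .$$

Define three functions of s by the following table.

| | y(s) | λ(s) | κ(s) |
|---|---|---|---|
| 0 < s ≤ s_c | ν/s | s²(τ+s)/ν | s²/ν |
| s ≥ s_c | ζ+2k | (ζ+s)²/(4k) | (ν−sζ)(ζ+s) / (2k(ν+ζy)) |

The two rows agree at s_c. The function λ is increasing, λ(0) = 0, and y(s) ≥ ν/s. For s ≥ s_c, expansion gives

$$\lambda(s)=\frac{s^2(\tau+s)}{\nu}-\frac{\Delta^2}{4k\nu}.\tag{1}$$

Now set

$$b=\frac{(w-1)(w+\nu)}{D}+\lambda(1),\quad \mu=b+1,\quad a=\mu-w,$$

$$A=\mu+\frac{\nu}{w},\quad P=\mu+\frac{j\nu}{w},\quad T=\mu+\tau,\quad q(v)=\frac wD\,(v-a)(A-v).$$

The unit of money is thus chosen so that μ − b = 1. One checks that q(b) = b − λ(1) and v + q(v) = T − (w/D)(P−v)². The payment rule is

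$$t(v)=\begin{cases}0&0\le v\le a,\\ q(v)&a\le v\le b,\\ v-\lambda(\mu-v)&b\le v\le\mu,\\ v&\mu\le v\le A,\\ v+q(v)&A\le v\le P,\\ T&v\ge P.\end{cases}$$

Lemma 4 shows that a > 0. The function t is continuous and nondecreasing; on [a,b] this uses b − a < 1 < A − b.

Finally, let

$$J=\int_0^1\frac{\kappa(s)}{(\mu-s)^2}\,ds,\qquad \Lambda=\frac{dv}{v^2}\Big|_{[a,b]\cup[A,P]}+\Big(\frac1P-J\Big)\delta_P .$$

By (5) below, Λ is a positive measure. We call the point **balanced** if Λ, normalized, has mean μ and variance ν. All integrals above are elementary, since the integrands are piecewise rational in v, s or ζ.

In Sections 3–7, 𝔽 is the set of distributions on [0,∞) with mean μ and variance at most ν. The mean and variance of a finite measure are those of its normalization.

## 3. Basic estimates

Write

$$\eta=1/\nu,\qquad w_0=w/j>1,\qquad g=\frac{\nu(w-j)^2}{wD},\qquad \chi(s)=\frac{\nu(\mu-s)}{s(\mu s+\nu)} .$$

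If s_c < 1, let ξ = S⁻¹(1). At s = 1 we then have

$$\xi^2+4\xi=(4\theta-1)\nu,\qquad 4k=\xi^2+\nu,\qquad 2\Delta=\xi^2+2\xi-\nu .\tag{2}$$

**Lemma 4.** The following hold on 𝓑.

(a) $\dfrac1w\le\theta\le\dfrac{1+\nu(w+1)^2/(4w^2)}{w+\nu}<\dfrac34$.

(b) $g\le\dfrac{(w-j)^2}{w(2j-1)}\le\min(w_0-1,\ 0.43)$, and b ≤ 1 + η + g.

(c) If ν ≤ 5 then b ≥ 1 + η. If ν ≥ 5 then b ≥ 0.935 + 1.3η. In particular b ≥ 0.935 + η and a > 0.

(d) χ(s) ≤ (1+g/2)²/s² on (0,μ]. In particular 0 ≤ χ ≤ 1 on [w₀,μ].

*Proof.* (a) We have θ = 1/w + (j−1)²ν/(wD), which increases with j. The middle bound is its value at j = (w+1)/2. That value is at most (w+1)²/(4w²) ≤ (19/22)² < 3/4.

(b) The bounds on g follow from D ≥ (2j−1)ν, 2j − 1 ≥ j and (w−1)²/w < 0.43. Expansion gives (w−1)(w+ν)/D + θ = 1 + g. By (1), therefore,

$$b=1+\eta+g-\varepsilon,$$

where ε = 0 if s_c ≥ 1, and otherwise ε = Δ²/(4kν) evaluated at s = 1.

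(c) The number g decreases with j. At j = (w+1)/2 it equals ν(w−1)²/(4w²(w+ν)), which increases with w on our range. Taking w = 11/8 gives g ≥ 1/(54+74η).

Next we bound ε, assuming s_c < 1. By (2) and (a), ξ² + 4ξ ≤ 2ν. Hence Δ ≤ ξ²/4 and ε ≤ ξ⁴/(16ν(ξ²+ν)). This bound increases with ξ, so we may replace ξ by the positive root x of x² + 4x = 2ν:

$$\varepsilon\le\frac{x^2}{4(x+4)(3x+4)}\le\frac{\nu}{12(\nu+24)}=\frac1{12+288\eta}.$$

The second inequality reduces to 16(x−2)² ≥ 0.

If η ≥ 1/5, these bounds give g ≥ ε. If η ≤ 1/5, convexity gives g ≥ 1/54 − 0.026η (a tangent) and ε ≤ 1/12 − 0.344η (a chord). Both claims follow.

(d) Since μ ≤ 2 + g + η, we have νs(μ−s) ≤ ν(1+g/2)² + s ≤ (1+g/2)²(ν+μs). Also 1 + g/2 ≤ w₀. ∎

For 0 < s ≤ 1 define a measure N_s by

$$N_s=\delta_{\mu-s}+\kappa(s)\,\delta_{\mu+y}+\mathbf 1[s>s_c]\ \frac{\Delta\,(y+s)}{2k(\nu+\zeta y)}\,\delta_{\mu+\zeta}.\tag{3}$$

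We call its three atoms the bottom, top and middle atoms, in the order written. The weights are nonnegative because sζ < τ < ν. Lagrange interpolation on the support shows that N_s has mean μ and variance ν.

The top atom lies above P, since y ≥ ν. The middle atom lies in (μ,A), since ζ ≤ ξ ≤ ν/2 < ν/w.

The mean condition gives κy ≤ s. Combined with y ≥ ν/s, this gives

$$\kappa(s)\le s^2/\nu.\tag{4}$$

Using η ≤ b − 0.935 and b ≥ 0.935, we get

$$PJ\le\int_0^1\frac{(\mu+y)\kappa}{(\mu-s)^2}\,ds\le\frac{1/2+\mu\eta/3}{b^2}<1.\tag{5}$$

## 4. Every point of 𝓑 gives an upper bound

**Proposition 5.** For every F ∈ 𝔽 and p ≥ 0, we have E_F t ≥ p·F([p,∞)).

Integration by parts gives ∫t′(v)/v dv = C. So t′(v)/(Cv) is a probability density, and under this random price a buyer of value v pays t(v)/C in expectation. The proposition therefore shows that this mechanism has ratio at most C.

*Proof.* We will use that q′(v) ≤ q′(a) = (w²+ν)/D ≤ 1 for v ≥ a.

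**Case μ ≤ p ≤ A.** Here t(v) ≥ p·1[v ≥ p] for all v.

**Case p ≥ A.** We have q ≤ t everywhere. Indeed, q ≤ 0 outside [a,A], q = t on [a,b], and t has slope at least 1 on [b,A]. Also t(v) ≥ v + q(v) for v ≥ A. Hence t(v) ≥ q(v) + p·1[v ≥ p]. Finally E_F q = (w/D)(ν − Var F) ≥ 0.

**Case b ≤ p < μ.** Put s = μ − p and y = y(s), and define

$$Q_s(\mu+x)=T-\frac{(\tau+s)(y-x)^2}{y^2+\nu}.$$

Then E_F Q_s ≥ p. If s ≥ s_c, then y² + ν = 4k(τ+s), so

$$Q_s(\mu+x)=\mu+x-\frac{(\zeta-x)^2}{4(\tau-\zeta)}.\tag{6}$$

In both regimes Q_s(p) = t(p) ≤ p, and hence Q_s ≤ p on [0,p]. It suffices to prove Q_s ≤ t on [p,∞), because then t(v) ≥ Q_s(v) − p + p·1[v ≥ p] everywhere. We treat three intervals.

*On [p,μ).* Let 0 < u ≤ s. If s ≤ s_c, the inequality Q_s(μ−u) ≤ t(μ−u) is equivalent to the nonnegativity of

$$(\tau+s)(\nu+su)^2-(\tau+u)(\nu+u^2)(\nu+s^2)=(s-u)\big[(\nu+su)^2-\nu(\tau+u)(s-u)\big].$$

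This holds because τs ≤ ν. If s > s_c, then (6) shows that Q_s(μ−u) increases as s is lowered to max(u,s_c). If we reach s = u we are done, and otherwise the previous computation applies.

*On [μ,A].* We show Q_s(v) ≤ v for v ≥ μ. For s ≥ s_c this is (6), so let s < s_c. Put

$$y_0=\nu/s,\qquad \tilde k(y)=\frac{y^2+\nu}{4(\tau+s)},\qquad \varphi(y)=\tau+\tilde k(y)-y .$$

The concave function Q_s(μ+x) − μ − x has maximum φ(y₀), attained at x = y₀ − 2k̃(y₀). It is nonpositive at x = 0 because τs ≤ ν.

Suppose it is positive at some x > 0. Then y₀ > 2k̃(y₀) and φ(y₀) > 0, which together give y₀ < 2τ. Consequently φ(2τ) = (ν−4τs)/(4(τ+s)) < 0, so φ has a root y ∈ (y₀,2τ). For ζ = 2τ − y ∈ (0,τ), the equation φ(y) = 0 says S(ζ) = s. Then Δ(ζ) = sy − ν > 0, contradicting s < s_c.

*On [A,∞).* The vertex of Q_s lies above P. So √(T−Q_s) and √(T−t) are both affine on [A,P]. The first is at least the second at both endpoints, hence throughout. Beyond P we have Q_s ≤ T = t.

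**Case p < b.** The slope Q₁′(b) exceeds 1. If s_c < 1 this follows from (6), and otherwise the slope is 2(τ+1)/ν > 2/w > 1. Since Q₁ is concave, Q₁(b) = t(b), and t is 1-Lipschitz on [0,b], we get Q₁ ≤ t on [0,b]. By the previous case Q₁ ≤ t everywhere. So E_F t ≥ b ≥ p. ∎

## 5. Balanced points exist

Put

$$E_1=\int(\mu-v)\,d\Lambda,\qquad E_2=\int(\mu-w_0-v)(P-v)\,d\Lambda .$$

Since w₀(P−μ) = ν, a point is balanced exactly when E₁ = E₂ = 0.

Let n = (A−μ)/A = 1/(1+wμη). Let ψ(s) = (s+ν/w₀)/(μ−s)², which is increasing on [1,w]. Substituting v = μ − s on [a,b] and v = μ + ν/s on [A,P] gives

$$E_1=\int_1^w\frac{s\,ds}{(\mu-s)^2}+\frac{j\nu J}{w}-n-\ln\big(1+(j-1)n\big),\tag{7}$$

$$E_2=\int_{w_0}^w(s-w_0)\,\psi\,(1-\chi^2)\,ds-\int_1^{w_0}(w_0-s)\,\psi\,ds.\tag{8}$$

**Lemma 6.** We have E₂ < 0 if j = 1, E₂ > 0 if j = (w+1)/2, and E₁ > 0 if w = 1.9.

*Proof.* The first claim is immediate from (8).

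Let j = (w+1)/2. Then w − w₀ = w(w₀−1), w₀ ≥ 22/19 and g < 0.057. By Lemma 4(d), χ² ≤ 1.13s⁻⁴. By convexity, the average of s⁻⁴ on [w₀,w] with weight s − w₀ is at most ⅓w₀⁻⁴ + ⅔w⁻⁴ < 0.372. Therefore

$$E_2\ge\tfrac12\psi(w_0)(w_0-1)^2\,\big[w^2(1-1.13\cdot0.372)-1\big]>0 .$$

Let w = 1.9. The measure s ds on [1,w] has mass 1.305 and mean greater than 1.49. By Jensen's inequality and Lemma 4(b), the integral in (7) is at least 1.305/(0.94+η)². Since μ ≥ 1.9 + η, the two subtracted terms sum to at most

$$jn\le\frac{1.45}{1+1.9(1.9+\eta)\eta}\le\frac{1.45}{(1+\eta/0.94)^2}<\frac{1.29}{(0.94+\eta)^2}.\qquad∎$$

**Lemma 7.** Suppose E₂ = 0. Suppose also that either w = 11/8, or both w ≤ 7/5 and ν ≤ 5. Then E₁ < 0.

*Proof.* **Step 1: j > 1.1.** Otherwise

$$\frac{w_0-1}{w-w_0}\ge\frac{w-1.1}{0.1w},\qquad\text{while}\qquad \frac{\psi(w)}{\psi(1)}\le w\Big(\frac{0.935}{1.935-w}\Big)^2 .$$

The inequality (w−1.1)(1.935−w) > 0.0935w^{3/2} holds at w = 11/8 (0.154 > 0.151) and at w = 7/5 (0.160 > 0.155). It holds in between by concavity. So 2E₂ ≤ ψ(w)(w−w₀)² − ψ(1)(w₀−1)² < 0, a contradiction.

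**Step 2: reduction to one variable.** Put x = 1/b. Lemma 4(c) gives η ≤ b − 1 if ν ≤ 5, and η ≤ (b−0.935)/1.3 if ν > 5. In the second case w = 11/8. Substituting into 1/n = 1 + w(b+1)η, we obtain

$$wnb^2\ge1+\tfrac3{11}x^2\quad(\nu\le5),\qquad\qquad nb^2\ge0.935^2\quad(\nu>5).\tag{9}$$

By (4), νJ ≤ Ĵ := ∫₀¹ s²(μ−s)⁻² ds ≤ 1/(3b²). Replace νJ by Ĵ in (7), and hold w, b and n fixed. The resulting expression decreases in j on [1.1,1.2], because its derivative is at most 1/(3wb²) − n/1.2, which is negative by (9).

So we may set j = 1.1. Using ln(1+0.1n) ≥ 0.095n, we get

$$b^2E_1\le\Phi_w(x)-1.095\,nb^2,$$

where

$$\Phi_w(x)=\int_0^{w-1}\frac{1+u}{(1-ux)^2}\,du+\frac{1.1}{w}\int_0^1\frac{(1-u)^2}{(1+ux)^2}\,du .$$

The function Φ_w is convex in x, and wΦ_w increases with w. With μ = b + 1 and a = μ − w, it has the closed form

$$\Phi_w(1/b)=b^2\Big[\frac\mu a-\frac\mu b-\ln\frac ba+\frac{1.1}{w}\Big(2+\frac1b-2\mu\ln\frac\mu b\Big)\Big].$$

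**Step 3: evaluation.** Let ν > 5, so that w = 11/8 and x ≤ 1/0.935. We have Φ_w(0) < 0.713 and Φ_w(1/0.935) < 0.942. Both are smaller than 1.095·0.935² > 0.957, so E₁ < 0.

Let ν ≤ 5, so that x ≤ 5/6. At x = 0, 1/2 and 5/6, the function 1.4Φ_{1.4} is less than 1.039, 1.147 and 1.295 respectively. By convexity,

$$w\Phi_w(x)\le\max(1.039+0.216x,\ \ 0.925+0.444x)<1.095+0.298x^2 .$$

The last step holds because both discriminants are negative. By (9), E₁ < 0. ∎

**Proposition 8.** For every r > 0 there is a balanced point with ν = r²μ². Every balanced point has ν > 5 or w > 7/5.

*Proof.* Write j = 1 + u(w−1)/2, and consider the box of points (w,u,ν) in [11/8, 1.9] × [0,1] × [ν₋,ν₊]. Since 1.9 ≤ μ ≤ 2.43 + η, the function ν − r²μ² is negative on the face ν = ν₋ for small ν₋. It is positive on the face ν = ν₊ for large ν₊.

By Lemma 6, E₂ has opposite signs on the faces u = 0 and u = 1.

For H > 0, the function E₁ + H(w − 3/2)|E₂| is positive on the face w = 1.9. By Lemma 7 and compactness, it is negative on the face w = 11/8 once H is large.

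All three functions are continuous, so the Poincaré–Miranda theorem gives a common zero. This is the required point. The last assertion is contained in Lemma 7. ∎

## 6. The matching lower bound

Fix a balanced point. The adversary will mix the measures N_s with weight ds/(μ−s)². We first show that their middle atoms fit under the equal-revenue density v⁻².

We have S′(ζ) = (ν+ζy)/(4k²). By (3), the middle atoms therefore have density K(v)/v² at v = μ + ζ, where

$$K=\Big(\frac{\mu+\zeta}{\mu-s}\Big)^2\,\frac{\Delta\,(\zeta+2k+s)}{8k^3}\qquad(s_c<s\le1).$$

Set K = 0 at all other v.

**Lemma 9.** At a balanced point, K ≤ 1.

*Proof.* We may assume s_c < 1. As ζ grows, s and Δ increase and k decreases. So K is largest at s = 1, where by (2) it equals

$$K_1=\Big(1+\frac{1+\xi}{b}\Big)^2\ \frac{2(\xi^2+2\xi-\nu)(\xi^2+2\xi+2+\nu)}{(\xi^2+\nu)^3}.\tag{10}$$

For fixed b and ν, this expression increases with ξ as long as ξ² + 2ξ > ν and ξ² + 4ξ ≤ 2ν. Indeed, on that range the logarithmic derivative of ξ² + 2ξ − ν is at least 4/ξ, and that of the denominator is at most 4/ξ. By Proposition 8 there are two cases.

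**Case ν > 5.** Increase ξ until ξ² + 4ξ = 2ν, so that ξ > 1.74. The last fraction in (10) becomes

$$\frac{4(3\xi+2)(\xi+2)}{\xi(3\xi+4)^3}\le\frac{4}{3\xi(3\xi+4)}\le\frac1{(1.5\xi+0.85)^2}.$$

It therefore suffices to show b ≥ (1+ξ)/(1.5ξ−0.15). On the intervals [1.74,2], [2,3] and [3,∞), the right side is at most 1.12, 1.053 and 0.92 respectively. By Lemma 4(c), b ≥ 0.935 + 2.6/(ξ²+4ξ). On the same intervals this is at least 1.15, 1.058 and 0.935.

**Case ν ≤ 5 and w > 7/5.** Lemma 4(a) gives θ ≤ (1+180/49)/6.4, so 4θ − 1 < 25/13. Increase ξ until ξ² + 4ξ = 25ν/13. Since b ≥ 1 + η and 1 + ν ≤ (1+ξ)²,

$$1+\frac{1+\xi}{b}\le(1+\xi)\Big(1+\frac1{1+\xi}-\frac1{(1+\xi)^2}\Big)\le\frac54(1+\xi).$$

Hence

$$K_1\le\frac{625(1+\xi)^2(6\xi-1)(19\xi^2+51\xi+25)}{16\xi^2(19\xi+26)^3}.$$

The denominator minus the numerator is

$$38494\xi^5+128653\xi^4+124637\xi^3-6284\xi^2-30625\xi+15625 .$$

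For ξ ≤ 0.45, the constant term exceeds the two negative terms together. For ξ ≥ 0.45, the terms of degrees three and four exceed them. ∎

**Proof of Theorem 1.** Call a pair (N,p) *tight* if N is a finite measure whose normalization lies in 𝔽 and

$$\int t\,dN=p\,N([p,\infty)).$$

For p > μ put s = ν/(p−μ), and define

$$B_p=\begin{cases}\delta_p+(\nu/s^2)\,\delta_{\mu-s}& s\le\mu,\\ \delta_p+\frac{p-\mu}{\mu}\,\delta_0& s>\mu.\end{cases}$$

This measure has mean μ. Its variance is ν in the first case and less than ν in the second. We mix four families of tight pairs.

1. **The pairs (N_s, μ−s) for 0 < s ≤ 1, with weight ds/(μ−s)².** They are tight because t = Q_s on the support of N_s, and Q_s has mean μ − s under N_s. They contribute density v⁻² on [b,μ), density K(v)/v² on (μ,A), and mass J above P.

2. **The pairs (B_p, p) for μ < p < A, with weight (1−K(p)) dp/p².** The weight is nonnegative by Lemma 9. They are tight because t(p) = p and the lower atom lies below a. The lower atoms have density at most χ(μ−v)²/v² ≤ v⁻² on (0,a), by Lemma 4(d).

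3. **The pairs (B_p, p) for A ≤ p < P, with weight dp/p².** On the support of B_p we have t(v) = q(v) + p·1[v = p], and ∫q dB_p = 0. So they are tight. The lower atoms have density χ(μ−v)²/v² ≤ v⁻² on [a, μ−w₀] ⊂ [a,b].

4. **The single pair (Λ′, P), with weight 1.** Here Λ′ is Λ minus the total measure of family 3. It is a nonnegative measure on [a,b] ∪ {P}. Since the point is balanced, it has mean μ and variance ν. It is tight for the same reason as family 3.

Let G be the total measure of the four families. It is finite. It has density exactly v⁻² on [a,P) and at most v⁻² on (0,a), and G([P,∞)) = 1/P. Above P it consists only of the top atoms of family 1, whose first moment is less than 1 by (5). Therefore

$$z\,G([z,\infty))\le1\quad\text{for all }z>0,\qquad\qquad\int t\,dG=\int_a^P\frac{t(v)}{v^2}\,dv+\frac TP=C.\tag{11}$$

Suppose a mechanism with payment rule π has ratio c. For each tight pair,

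$$\int t\,dN=p\,N([p,\infty))\le c\int\pi\,dN .$$

Integrating over the four families gives C ≤ c∫π dG. Posted prices are optimal against G, so (11) gives ∫π dG ≤ 1. Thus c ≥ C. Together with Propositions 5 and 8, this proves Theorem 1. ∎

## 7. Proof of Corollary 2

By Lemma 4, μ = 1/ν + O(1) and μ > 1.9, uniformly on 𝓑.

**Small r.** The equation ν = r²μ² gives ν → 0 and 1/μ = r^{2/3} + O(r^{4/3}). The correction term in (1) increases with s, so it is at most ε ≤ 1/12 for s ≤ 1. Hence λ(s) = μs³ + O(1). The contributions to C are:

- O(μ⁻²) from [a,b], where t ≤ 1;
- μ⁻¹∫₀¹(1−s³) ds + O(μ⁻²) from [b,μ];
- 1 + O(μ⁻²) from [μ,∞), where μ ≤ t ≤ μ + ν.

Their sum is 1 + 3/(4μ) + O(μ⁻²), as claimed.

**Large r.** For each (w,j), the equation ν = r²μ² has a solution by the intermediate value theorem. All its solutions tend to ∞ with r.

For s_c ≤ s ≤ 1 we have ζ² + 4sζ = (4θs−1)ν, so ζ = O(√ν). The following limits are therefore uniform in (w,j) and s ≤ 1:

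$$\theta_\infty=\frac{j^2}{w(2j-1)},\qquad \lambda_\infty(s)=\begin{cases}\theta_\infty s^2& s\le 1/(2\theta_\infty),\\ s-1/(4\theta_\infty)&s\ge1/(2\theta_\infty),\end{cases}\qquad \mu_\infty=1+\frac{w-1}{2j-1}+\lambda_\infty(1).$$

Also A/μ ∼ r²μ_∞/w, and q(μ−s) → (w−s)/(2j−1) for 1 ≤ s ≤ w. So C − L converges uniformly. Taking minima as in Theorem 1, APX(r) − L tends to

$$c_\infty=\min_{w,j}\left[\int_1^w\frac{(w-s)\,ds}{(2j-1)(\mu_\infty-s)^2}+\int_0^1\frac{\mu_\infty-s-\lambda_\infty(s)}{(\mu_\infty-s)^2}\,ds+\ln\frac{\mu_\infty}{w}+1+\frac{2(j\ln j-j+1)}{2j-1}\right].\tag{12}$$

Here (w,j) ranges as in 𝓑. ∎

## 8. Many items: proof of Theorem 3

Notation in this section is independent of Sections 2–7. Let M = 1 + r² = e^L, with L large.

### Upper bound

Normalize Σμ_i = 1 and put V = Σv_i. The key step replaces the welfare benchmark of [GPT] by a smaller one.

**Lemma 10.** For 0 < α ≤ 1,

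$$\mathrm{OPT}(F)\le U:=\sum_i E\big[v_i\mathbf 1[v_i\ge\alpha\mu_i]\big]+\alpha\,E\min(V,1).$$

*Proof.* Take a truthful mechanism with allocation x, payment π and utility u = x·v − π ≥ 0. Let v′ be an independent copy of v, with total value V′. Truthfulness and π(v′) ≤ V′ give

$$u(v)\ge\mathbf 1[V'\le1]\,\big(x(v')\cdot v-V'\big).$$

Take expectations, and use Σx_iμ_i ≤ 1 on the event V′ > 1. This gives

$$E\sum_i x_i\mu_i\le Eu+E\min(V,1).$$

Pointwise we also have

$$\pi\le\sum_i v_i\mathbf 1[v_i\ge\alpha\mu_i]+\alpha\sum_i x_i\mu_i-u .$$

Combining the two inequalities gives Eπ ≤ U − (1−α)Eu ≤ U. ∎

For c < c′, consider the price measure with a unit atom at c and density dp/p on [c,c′]. It has mass 1 + ln(c′/c). From a buyer of value v it collects min(v,c′)·1[v ≥ c].

Set α = 1/ln L ≤ 1/2, and add the following two measures on mechanisms.

- **Separate sale.** Price each item i at pμ_i, where p follows the price measure on [α, ML]. Truncation at MLμ_i loses E(v_i − MLμ_i)₊ ≤ Ev_i²/(4MLμ_i) ≤ μ_i/(4L).
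- **Bundle sale.** Price the grand bundle according to α times the price measure on [1/L, 1]. This collects at least α(E min(V,1) − 1/L).

The total revenue is at least U − 1/L. Since U ≥ 1 − α ≥ 1/2, this is at least (1 − 2/L)U. The total mass is

$$1+\ln(ML/\alpha)+\alpha(1+\ln L)=L+\ln L+\ln\ln L+O(1).$$

Normalizing gives a randomization over truthful mechanisms. By Lemma 10, its ratio is at most L + ln L + ln ln L + O(1).

### Lower bound

We use nearly disjoint bundles to let the informed seller extract almost all the welfare, an idea from [BCKW, HN]. A random relabelling hides the bundles from the uninformed seller.

Let z_k = (1+1/L)^k for 0 ≤ k ≤ K, where K is the largest index with z_K ≤ ML/4. Then K = O(L²). Let Z take these values with Pr[Z ≥ z_k] = 1/z_k. Every posted price earns at most 1 from Z, and

$$EZ=1+\frac{K}{L+1}\ge L+\ln L-O(1),\qquad EZ^2\le2z_K\le ML/2 .$$

Choose a prime n ∈ [L,2L]. The items are the n⁴ points of four-dimensional affine space over the field with n elements. This space has more than n³ parallel classes of hyperplanes, so we can assign a distinct class to each k. Each hyperplane has n³ points, and two distinct hyperplanes share at most n² points.

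Define F as follows. Draw Z = z_k, and then draw a uniformly random hyperplane from class k. The buyer values the items on this hyperplane at z_k each, and all other items at 0.

Each marginal is distributed as Z with probability 1/n and is 0 otherwise. Its second moment divided by its squared mean is nEZ²/(EZ)². This is at most M, because EZ ≥ L for large L. So F and all its relabellings lie in 𝔽, with μ_i = EZ/n and σ_i = rμ_i.

The informed seller offers a menu in which each hyperplane of class k costs (1−1/n)n³z_k. A buyer with value z_k gets utility n²z_k from her own hyperplane, and less from every other menu entry. Therefore

$$\mathrm{OPT}(F)\ge(1-1/n)\,n^3\,EZ,$$

and the same holds for every relabelling of F.

Now average over uniformly random relabellings. The valuation becomes Z·1_S, where S is a uniformly random set of n³ items, independent of Z. Conditional on S, any truthful mechanism induces a truthful single-item mechanism for a good of value n³Z, so it earns at most n³. Hence every mechanism earns at most n³ on some relabelling of F. Its ratio is therefore at least

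$$(1-1/n)\,EZ\ge L+\ln L-O(1).\qquad∎$$
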